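\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\Ah}{A_{\mathsf{hom}}}
\newcommand{\uh}{u_{\mathsf{hom}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[The sharp rate without small-scale regularity]{The sharp homogenization rate for random monotone equations and systems without small-scale regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Lipschitz, strongly monotone elliptic equations and systems on $\R^d$, $d\ge2$, whose coefficients satisfy a spectral gap inequality with correlation length $\e$. Up to logarithms for $d=2$, Fischer and Neukamm bounded the homogenization error by $\e$ under a small-scale regularity condition, and by $\e^{1/2}$ in general. We prove that the sharp general rate is $\e^{d/(d+2)}$. The lower bound already holds for scalar uniformly convex functionals. For systems in dimensions $d\ge3$, the exponent cannot be improved even if the nonlinearity is smooth and the coefficient field is Lipschitz. In particular, the first-order estimate does not extend to general smooth systems.
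\end{abstract}

\maketitle

\section{Introduction}

We study the rate at which solutions of
\[
-\nabla\cdot A(\omega_\e(x),\nabla u_\e)=f\qquad\text{in }\R^d
\]
approach those of the effective equation $-\nabla\cdot\Ah(\nabla\uh)=f$. The map $A$ is Lipschitz and strongly monotone in the gradient, and $\omega_\e$ is a stationary random field which obeys a spectral gap inequality with correlation length $\e$. We show that the sharp rate for this class is $\e^{d/(d+2)}$ in every dimension $d\ge2$.

The qualitative theory goes back to Dal Maso and Modica \cite{DM}. Armstrong and Smart \cite{AS} and Armstrong and Mourrat \cite{AM} obtained algebraic rates with a small exponent. For $d\ge3$, Fischer and Neukamm \cite{FN} proved
\begin{equation}\label{FN}
\|u_\e-\uh\|_{L^{2d/(d-2)}}\le\mathcal C\,(1+\|\nabla\uh\|_{L^\infty})^C\,\|\nabla\uh\|_{H^1}\,\e
\end{equation}
with a random constant $\mathcal C$ having stretched exponential moments. For $d=2$ they obtained the rate $\e|\log\e|^{1/2}$. These results require a regularity condition (R) with three parts: the problem is scalar, planar or of Uhlenbeck type, $\partial_\xi^2A$ is bounded, and $\omega_\e$ is Lipschitz. Without (R), their rates are $\e^{1/2}$ and $\e^{1/2}|\log\e|^{1/4}$, respectively.

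Clozeau and Gloria \cite{CG} extended the optimal two-scale expansion estimate to $p$-growth, for scalar equations and Uhlenbeck systems. Higher linearizations were studied by Armstrong, Ferguson, and Kuusi \cite{AFK} and by Hensel \cite{H}. These works also rely on small-scale regularity. To our knowledge, $1/2$ has remained the best exponent without (R), and it was not known whether (R) is needed for \eqref{FN}.

\subsection{Summary of results}
\begin{itemize}
\item Without (R), and without a Lipschitz bound on $\uh$, the error is at most $\mathcal C\|\nabla\uh\|_{H^1}\e^{d/(d+2)}$ (Theorem~\ref{T1}).
\item This rate is sharp, even for scalar variational problems. Moreover, the factor $(1+\|\nabla\uh\|_{L^\infty})^C$ cannot be removed from \eqref{FN} (Theorem~\ref{T2}).
\item Every rate $\e^\beta$ with $\beta>d/(d+2)$ fails for some smooth system (Theorem~\ref{T3}).
\end{itemize}
Together, the examples show that none of the three parts of (R) can be deleted from the optimal-order theorems of \cite{FN}.

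\subsection{Notation}
We write $a\lesssim b$ for $a\le Cb$. For a random variable $X$, the notation $X\preceq a$ means that $\E[|X|^q]^{1/q}\le Cq^Ca$ for all $q\ge1$. This is equivalent to a stretched exponential moment bound for $X/a$. By Minkowski's inequality, uniform bounds $X_k\preceq a_k$ imply $(\sum|X_k|^s)^{1/s}\preceq(\sum a_k^s)^{1/s}$ for fixed $s\ge1$.

We fix the following smooth functions:
\begin{itemize}
\item $\Theta:\R\to[0,1]$, with $\Theta=0$ on $(-\infty,0]$ and $\Theta=1$ on $[1,\infty)$;
\item $T:\R\to[-1,1]$, odd and constant near $\pm\infty$, with $0\le T'\le1$ and $T(s)=s$ for $|s|\le\frac12$;
\item $\chi\in C_c^\infty(B_{3/4};[0,1])$, radial, with $\chi=1$ on $B_{1/2}$.
\end{itemize}
The standard mollifier supported in $B_\ell$ is denoted by $\Gamma_\ell$.

\section{Main results}

\subsection{Assumptions and setting}
We work in the setting of \cite{FN}. Let $H$ be a Hilbert space and $A:H\times\R^{m\times d}\to\R^{m\times d}$. Let $\omega_\e$, $0<\e\le1$, be a random field with values in the unit ball of $H$.
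\begin{itemize}
\item[(A1)] $(A(\omega,\xi)-A(\omega,\xi'))\cdot(\xi-\xi')\ge\lambda|\xi-\xi'|^2$.
\item[(A2)] $A(\omega,\cdot)$ is $C^1$ and $\Lambda$-Lipschitz, and $A(\omega,0)=0$.
\item[(A3)] $A$ and $\partial_\xi A$ are $C^1$ in $\omega$, with $|\partial_\omega A|\le\Lambda|\xi|$ and $|\partial_\omega\partial_\xi A|\le\Lambda$.
\item[(P1)] The law of $\omega_\e$ is invariant under translations.
\item[(P2)] Random variables $F=F(\omega_\e)$ satisfy
\[
\Var F\le\frac{\e^d}{\rho^2}\,\E\int_{\R^d}\Big(\fint_{B_\e(x)}\Big|\frac{\partial F}{\partial\omega_\e}\Big|\Big)^2dx.
\]
\end{itemize}
Some regularity of $F$ is always implicit in (P2). We require the inequality for all square-integrable $F$ that are Lipschitz for the supremum norm and G\^ateaux differentiable in bounded, compactly supported directions, with a locally integrable derivative $\partial F/\partial\omega_\e$. This includes the functionals of localized correctors used in \cite{FN}. We call (A1)--(P2) the \emph{standing assumptions}.

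Condition (R) of \cite{FN} consists of the following parts.
\begin{itemize}
\item[(R1)] Either $m=1$, or $d\le2$, or both $A$ and $\Ah$ have Uhlenbeck structure.
\item[(R2)] $|\partial^2_\xi A|\le\Lambda$.
\item[(R3)] $\e\sup_{B_\e(x)}|\nabla\omega_\e|\preceq1$.
\end{itemize}

The corrector $\phi_\xi$ solves $\nabla\cdot A(\omega_\e,\xi+\nabla\phi_\xi)=0$ and has a stationary, centered, square-integrable gradient. The effective law $\Ah(\xi):=\E A(\omega_\e,\xi+\nabla\phi_\xi)$ is Lipschitz and strongly monotone \cite{FN}.

Set $(\mu,p_d):=(1,2)$ if $d=2$, and $(\mu,p_d):=(0,\frac{2d}{d-2})$ if $d\ge3$. Given $\uh\in L^{p_d}(\R^d)$ with $\nabla\uh\in H^1(\R^d)$, let $u_\e\in L^{p_d}$ with $\nabla u_\e\in L^2$ be the unique solution of
\begin{equation}\label{PDE}
-\nabla\cdot A(\omega_\e,\nabla u_\e)+\mu u_\e=-\nabla\cdot\Ah(\nabla\uh)+\mu\uh\qquad\text{in }\R^d.
\end{equation}

\subsection{The homogenization error estimate}

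\begin{theorem}[Error estimate without small-scale regularity]\label{T1}
Let $d\ge2$ and $m\ge1$. Under the standing assumptions,
\[
\|u_\e-\uh\|_{L^{p_d}(\R^d)}\le\mathcal C\,\|\nabla\uh\|_{H^1(\R^d)}\,\e^{\frac d{d+2}},
\]
where $\E\exp(\mathcal C^{1/C}/C)\le2$ for some $C=C(d,m,\lambda,\Lambda,\rho)$.
\end{theorem}

If the right-hand side of \eqref{PDE} is $\nabla\cdot g$, difference quotients give $\|\nabla\uh\|_{H^1}\lesssim\|g\|_{H^1}$. So the error is controlled by the data for every system in the class.

\subsection{Optimality of the rate}
By a \emph{medium} we mean a pair $(A,\omega)$ which satisfies the standing assumptions with correlation length $1$. The fields $\omega_\e:=\omega(\cdot/\e)$ then satisfy them with correlation length $\e$ and the same constants. We bound from below the local error
\[
\mathcal E_\e(B):=\Big(\E\int_B|u_\e-\uh|^2\Big)^{1/2}.
\]
For unit balls $B$, it is at most $C\,\E[\|u_\e-\uh\|^2_{L^{p_d}}]^{1/2}$.

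\begin{theorem}[Sharpness for scalar convex functionals]\label{T2}
Let $d\ge2$ and $m=1$.
\begin{itemize}
\item[(a)] Let $\vartheta(\e)\to0$ as $\e\to0$. There are a medium with $A=\partial_\xi W$ satisfying \emph{(R1)} and \emph{(R3)}, a function $\uh\in\bigcap_sH^s(\R^d)$, unit balls $B^k$, and a sequence $\e_k\to0$ such that
\[
\mathcal E_{\e_k}(B^k)\ge\vartheta(\e_k)\,\e_k^{d/(d+2)}.
\]
\item[(b)] There are a medium with $A=\partial_\xi W$ satisfying all of \emph{(R)}, a nonzero $\bar u\in C_c^\infty(\R^d)$, a constant $c>0$, and sequences $\e_k\to0$ and $M_k\sim\e_k^{-d/(d+2)}$ such that, for $\uh=M_k\bar u$,
\[
\mathcal E_{\e_k}(B_1)\ge c\,\|\nabla\uh\|_{H^1}\,\e_k^{d/(d+2)}.
\]
\end{itemize}
\end{theorem}

Part (b) matches Theorem~\ref{T1} up to a constant. It also forces the exponent $C$ in \eqref{FN} to be at least $2/d$.

\begin{theorem}[Sharpness for smooth systems]\label{T3}
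Let $d\ge2$ and $\beta>\frac d{d+2}$. There are a medium with $m=m(d)$, a compactly supported $\uh\in W^{2,\infty}(\R^d;\R^m)$, and a sequence $\e_k\to0$ such that
\[
\mathcal E_{\e_k}(B_1)\ge\e_k^\beta .
\]
The map $A$ is smooth, and all its derivatives of positive order are bounded. If $d\ge3$, then $|\nabla\omega|$ is bounded by a deterministic constant.
\end{theorem}

Thus only (R2) is missing in Theorem~\ref{T2}a. In Theorem~\ref{T3}, only (R1) is missing if $d\ge3$, and only (R3) if $d=2$.

The examples use weak correlations of unbounded range, as permitted by (P2). We make no claim about the sharp rate for fields with finite range of dependence. The systems in Theorem~\ref{T3} are not variational, and their ellipticity ratio depends on $\beta$.

\section{Strategy and intermediate results}

Over a distance $\ell$, the macroscopic slope varies by about $\ell$, while averages of the microscopic gradient fluctuate by about $(\e/\ell)^{d/2}$. The two agree at $\ell=\e^{d/(d+2)}$. Both the upper bound and the examples are built on this scale.

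\subsection{Differences of correctors}
Let $j_\xi:=A(\omega_\e,\xi+\nabla\phi_\xi)-\Ah(\xi)$. We use the following estimates of Fischer and Neukamm, which need only the standing assumptions. If $r\ge\e$, and $g$ is deterministic with support in $B_r(x_0)$ and $|g|\le r^{-d}$, then
\begin{equation}\label{CLT}
\Big|\int g\,\nabla\phi_\xi\Big|+\Big|\int g\,j_\xi\Big|\preceq|\xi|\Big(\frac\e r\Big)^{\frac d2},\qquad
\Big(\fint_{B_r(x_0)}|\nabla\phi_\xi|^2\Big)^{\frac12}\preceq|\xi|.
\end{equation}
See \cite[Sections 3.2 and 5.2]{FN}. There the bounds are proved for the localized corrector and flux corrector, uniformly in the localization parameter. They pass to the limit, where $j_\xi=\nabla\cdot\sigma_\xi$. The next lemma replaces the bounds on linearized correctors, for which \cite{FN} needs (R).

\begin{lemma}\label{Ldiff}
For $\ell\ge\e$, $x_0\in\R^d$, and $\xi,\xi'\in\R^{m\times d}$,
\[
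\Big(\fint_{B_\ell(x_0)}|\nabla\phi_\xi-\nabla\phi_{\xi'}|^2\Big)^{\frac12}\preceq|\xi-\xi'|+(|\xi|+|\xi'|)\Big(\frac\e\ell\Big)^{\frac d2}.
\]
\end{lemma}

\subsection{The random fields}\label{Sfields}
We use a variant of Mat\'ern's hard-core thinning. Let $R_k\ge1$ be finitely or countably many radii with $\sum R_k^{-d}\le1$. For each \emph{label} $(k,j)$, $j\in\{1,2\}$, take an independent Poisson process on $\R^d$ of intensity $R_k^{-d}$. Give each point $z$ an independent standard exponential mark $t_z$. Two distinct points \emph{compete} if their distance is at most $2$, or if they have the same $k$ and their distance is at most $2R_k$. Set
\[
\tau_z:=\big(t_z-\max\{t_{z'}:z'\text{ competes with }z\}\big)_+,\qquad\max\emptyset:=0.
\]
A point is \emph{active} if $\tau_z>0$. Two active points never compete.

\begin{lemma}\label{Lsg}
In this lemma, \emph{(P2)} is understood with $\e=1$.
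\begin{itemize}
\item[(a)] Let the profiles $\Phi_{k,j}(\tau,y)\in H$ vanish for $\tau=0$ and for $|y|\ge1$. Suppose that the curves $\tau\mapsto\Phi_{k,j}(\tau,\cdot)\in L^\infty$ are uniformly Lipschitz and differentiable almost everywhere. Then $\sum_z\Phi_{k(z),j(z)}(\tau_z,\cdot-z)$ satisfies \emph{(P2)}.
\item[(b)] If $G$ satisfies \emph{(P2)}, so does $r^{-d/2}G(\cdot/r)$, uniformly in $r\ge1$.
\item[(c)] If independent fields satisfy \emph{(P2)} with a common constant, so does their $\ell^2$ direct sum.
\end{itemize}
\end{lemma}

Taking a single radius $R_1=1$, we define $G_0:=\sum_z\min\{\tau_z,1\}\chi(\cdot-z)$. This field is Lipschitz, takes values in $[0,1]$, has finite range of dependence, and satisfies (P2).

\subsection{A flux defect for scalar equations}
If the slope sweeps through a period of the nonlinearity on the scale on which the noise is correlated, then $\Ah$ no longer predicts the mean flux. This leads to the following local lower bound.

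\begin{proposition}\label{Pscalar}
There are a field $G=t(G_0(\cdot/s)-\E G_0)$ with $0<t\le1\le s$, a smooth $2\pi\Z^d$-periodic function $\mathcal V$, and $\kappa_0>0$ with the following property. For each $0<\kappa\le\kappa_0$ there are $\bar u\in C_c^\infty(B_2)$ and $c>0$ such that $\mathcal E_\e(B_1)\ge c\delta$ whenever $0<\delta\le c$, $\uh=\bar u$ on $B_1$, the standing assumptions hold with $m=1$, $\lambda=\frac12$, $\Lambda=2$, and
\begin{equation}\label{model}
A(\omega_\e(x),\xi)=\xi+\delta G(x/\delta)e_1+\kappa\delta\,\nabla\mathcal V(\xi/\delta)\qquad\text{for }\xi\in B_2(4e_1).
\end{equation}
\end{proposition}

\subsection{Singular and rectifying inclusions}
A smooth law cannot oscillate as in \eqref{model}. However, it can generate a point singularity, and the singularity can amplify a small signal until it meets the nonlinearity. The first lemma creates a singularity without disturbing the surrounding medium.

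\begin{lemma}\label{Lsing}
Let $d\ge3$. There are a linear map $n:\R^{d^2\times d}\to\R^d$, a smooth strongly monotone map $A_1$ on $\R^{d^2\times d}$, and compactly supported functions $U^t\in H^1(B_1)$ and $S^t\in C_c^\infty(B_1)$, $t\in[0,1]$, such that
\[
\nabla\cdot\big(\nabla U^t+\Theta(\chi)(A_1(\nabla U^t)-\nabla U^t)-S^t\big)=0\quad\text{in }\R^d
\]
and $n(\nabla U^1(y))=y/|y|$ in $B_{1/2}$. Here $A_1(0)=0$, and $A_1-\mathrm{id}$ is bounded together with all its derivatives. Moreover $U^0=0$, $S^0=0$, the $U^t$ are bounded in $H^1$, and $t\mapsto S^t$ is Lipschitz into every $H^s$.
\end{lemma}

Once the direction $y/|y|$ is available, we can build inclusions with an almost piecewise linear response. For $\xi\in\R^{d\times d}$ and $1<p<2$, set
\[
A_0\xi:=\frac1{d-1}\Big(\xi+\frac{d-2}d(\tr\xi)I\Big),\qquad\gamma:=\frac1{p+1}<\frac12.
\]

\begin{lemma}\label{Lrect}
There are $\R^{d\times d}$-valued maps $\mathcal Q,\mathcal Q^\circ\in C_c^\infty([0,1]\times S^{d-1}\times\R^{d\times d})$ and $\Sigma\in C_c^\infty(B_{3/4}\setminus\overline B_{1/4})$ with the following properties. The map $\mathcal Q(s,\theta,\xi)$ vanishes if $s=0$ or $\xi=0$, and $A_0+\mathcal Q(s,\theta,\cdot)$ is strongly monotone, uniformly in $(s,\theta)$. The same holds for $\mathcal Q^\circ$. Put
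\[
\mathcal P(y,\zeta,\xi):=\mathcal Q\big(\Theta(\chi(2y)),y/|y|,\xi\big)+\zeta\,\Sigma(y),
\]
define $\mathcal P^\circ$ in the same way from $\mathcal Q^\circ$, and let $|\zeta|\le1$.
\begin{itemize}
\item[(a)] The system $\nabla\cdot(A_0\nabla V+\mathcal P(y,\zeta,\nabla V))=0$ on $\R^d$ has a solution $V_\zeta$, Lipschitz uniformly in $\zeta$, with
\[
V_\zeta(y)=h(\zeta)\frac y{|y|^d}\ \text{ for }|y|\ge1,\qquad\int\mathcal P(y,\zeta,\nabla V_\zeta)\,dy=-2|B_1|h(\zeta)I.
\]
Here $h(\zeta)=h_1\zeta_+^p$ with a constant $h_1>0$.
\item[(b)] The system with $\mathcal P^\circ$ has a uniformly Lipschitz solution $V^\circ_\zeta$ supported in $B_1$. There are $\zeta_0\in(0,1]$ and $C_1>0$ such that for $|\zeta|\le\zeta_0$ we have $\varrho:=(C_1|\zeta|)^{1/(\gamma d)}\le\frac14$, and $\mathsf t:=\frac{\tr\nabla V_\zeta^\circ}{d(1-\gamma)}$ satisfies
\[
\begin{cases}
|\mathsf t|\le1&\text{for }|y|\ge\varrho,\\
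\sgn(\zeta)\,\mathsf t=(\varrho/|y|)^{\gamma d}&\text{for }\varrho/4\le|y|\le\varrho,\\
\sgn(\zeta)\,\mathsf t\ge4^{\gamma d}&\text{for }|y|\le\varrho/4.
\end{cases}
\]
\end{itemize}
\end{lemma}

Part (a) is a rectifier: it emits a dipole only for positive input. Part (b) emits nothing. It serves as a switch, which lets a small macroscopic signal turn on a rectifier of radius $\varrho$. The amplification in both parts is of the type found by De Giorgi \cite{DG}. The idea of reading a discontinuous coefficient off the unknown itself is due to Giusti and Miranda \cite{GM}.

To prove Theorem~\ref{T3}, we put two dilute families of rectifiers in series. At every point, the macroscopic slope blocks one of the two families, so $\Ah$ predicts almost no output. In the true solution, the field emitted by the first family reaches places where the second is not blocked. The resulting outputs have a sign and add up.

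\section{Proof of the main results}

\subsection{The convergence rate of the solutions}
We use a two-scale expansion with piecewise constant slopes, as in \cite{DD,FN}. From each corrector we subtract a mollification, a device used in the linear theory in \cite{AKM}.

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $\ell:=\e^{d/(d+2)}$, so that $(\e/\ell)^{d/2}=\ell$. Take a smooth partition of unity $(\eta_k)_{k\in\ell\Z^d}$ with $\operatorname{supp}\eta_k\subset B_{d\ell}(k)$ and $|\nabla\eta_k|\lesssim\ell^{-1}$. Let $\xi_k$ be the mean of $\nabla\uh$ over $D_k:=B_{2d\ell}(k)$. Write $\phi_k:=\phi_{\xi_k}$ and $j_k:=j_{\xi_k}$, and set
\[
\psi_k:=\phi_k-\Gamma_\ell*\phi_k,\qquad\hat u:=\uh+\sum_k\eta_k\psi_k,\qquad a_k:=\ell\,\|\nabla\uh\|_{H^1(B_{10d\ell}(k))}.
\]
Then $(\sum a_k^2)^{1/2}\lesssim a:=\ell\|\nabla\uh\|_{H^1}$.

If $D_l\cap D_k\ne\emptyset$, each of the functions
\begin{equation}\label{list}
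\nabla\uh-\xi_k,\quad\nabla\phi_l-\nabla\phi_k,\quad j_l-j_k,\quad\frac{\psi_l-\psi_k}\ell,\quad\Gamma_\ell*\nabla\phi_l,\quad\Gamma_\ell*(\eta_kj_k)
\end{equation}
has $L^2(D_k)$ norm $\preceq a_k$. For the first, this is Poincar\'e's inequality, which also gives $\ell^{d/2}|\xi_l-\xi_k|\lesssim a_k$. The next three follow from Lemma~\ref{Ldiff}, the Lipschitz bounds on $A$ and $\Ah$, and the estimate $\|v-\Gamma_\ell*v\|_{L^2(D_k)}\le\ell\|\nabla v\|_{L^2(D_k+B_\ell)}$. The last two follow from \eqref{CLT}.

Since $\sum\eta_l=1$ and $\sum\nabla\eta_l=0$, we have on $D_k$
\begin{align*}
\nabla\hat u-(\xi_k+\nabla\phi_k)={}&\nabla\uh-\xi_k+\sum_l\eta_l(\nabla\phi_l-\nabla\phi_k-\Gamma_\ell*\nabla\phi_l)\\
&+\sum_l(\psi_l-\psi_k)\otimes\nabla\eta_l.
\end{align*}
Hence \eqref{list} gives
\[
A(\omega_\e,\nabla\hat u)-\Ah(\nabla\uh)=\sum_k\eta_kj_k+E,\qquad\|E\|_{L^2}\preceq a.
\]
The $j_k$ are divergence-free. So for $w\in C_c^\infty$,
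\[
\int\sum_k\eta_kj_k\cdot\nabla w=\int\sum_k\Gamma_\ell*(\eta_kj_k)\cdot\nabla w-\int(w-\Gamma_\ell*w)\cdot\sum_lj_l\nabla\eta_l.
\]
On $D_k$ we may replace $j_l$ by $j_l-j_k$ in the last sum. By \eqref{list}, the right-hand side is therefore bounded by $X\|\nabla w\|_{L^2}$, with $X\preceq a$ independent of $w$.

The Sobolev--Poincar\'e inequality and \eqref{CLT} give $(\fint_{D_k}|\psi_k|^{p_d})^{1/p_d}\preceq\ell|\xi_k|$. Consequently
\[
\|\hat u-\uh\|_{L^{p_d}}\preceq\ell\|\nabla\uh\|_{L^{p_d}}\lesssim a.
\]
Testing \eqref{PDE} with $u_\e-\hat u$ and using (A1), we obtain
\[
\|\nabla(u_\e-\hat u)\|_{L^2}+\mu\|u_\e-\hat u\|_{L^2}\lesssim X+\|E\|_{L^2}+\mu\|\hat u-\uh\|_{L^2}\preceq a.
\]
The theorem follows, with Sobolev's inequality in the case $d\ge3$.
\end{proof}

\subsection{The lower bound for scalar equations}

\begin{proof}[Proof of Theorem~\ref{T2}]
We place copies of \eqref{model} in disjoint regions of gradient space. Let $r_k\ge8^k$ and $0<\kappa_k\le\kappa_*$, and let $M_k>0$ be such that the annuli $\{M_k<|\xi|<7M_k\}$ are disjoint. Put
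\[
\delta_k:=\kappa_kr_k^{-d/2},\qquad\e_k:=\delta_k/r_k,\qquad\text{so that}\quad\delta_k=\kappa_k^{2/(d+2)}\e_k^{d/(d+2)}.
\]
Take $H=\ell^2$ and $\omega_k:=r_k^{-d/2}G^{(k)}(\cdot/r_k)$, where the $G^{(k)}$ are independent copies of $G$. The field $\omega=(\omega_k)_k$ is Lipschitz, takes values in the unit ball, and satisfies (P2) by Lemma~\ref{Lsg}. Choose $\eta\in C_c^\infty(B_3(4e_1))$ with $\eta=1$ on $B_2(4e_1)$, and define
\[
W(\omega,\xi):=\frac{|\xi|^2}2+\sum_k\kappa_kM_k^2\,\eta\Big(\frac\xi{M_k}\Big)\Big(T(\omega_k)\frac{\xi_1}{M_k}+\delta_k^2\,\mathcal V\Big(\frac\xi{M_k\delta_k}\Big)\Big).
\]
The $k$-th term contributes at most $C\kappa_k$ to $\partial_\xi A$ and to $\partial_\omega\partial_\xi A$, at most $C\kappa_k|\xi|$ to $\partial_\omega A$, and at most $C\kappa_k/(M_k\delta_k)$ to $\partial^2_\xi A$. Suppose that $\kappa_*\le\kappa_0$ is small, and that either $M_k\to\infty$ or $\sum\kappa_k<\infty$. Then $A=\partial_\xi W$ satisfies (A1)--(A3) with $\lambda=\frac12$ and $\Lambda=2$.

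The rescaled law $M_k^{-1}A(\omega,M_k\,\cdot)$ has the same constants and satisfies \eqref{model} with $(\e,\delta,\kappa)=(\e_k,\delta_k,\kappa_k)$. Let $\bar u_k$ and $c_k$ be given by Proposition~\ref{Pscalar} for $\kappa_k$. By rescaling and stationarity,
\[
\delta_k\le c_k\ \text{ and }\ \uh=M_k\bar u_k(\cdot-x)\text{ on }B_1(x)\quad\Longrightarrow\quad\mathcal E_{\e_k}(B_1(x))\ge c_kM_k\delta_k.
\]

For (a), take $\kappa_k=2^{-k}\kappa_*$, and choose $M_k\le M_{k-1}/8$ with $M_k\|\bar u_k\|_{C^k}\le2^{-k}$. Let $\uh:=\sum_kM_k\bar u_k(\cdot-5ke_1)$. Then choose $r_k$ so large that $\delta_k\le c_k$ and $\vartheta(\e_k)\le c_kM_k\kappa_k^{2/(d+2)}$.

For (b), take $\kappa_k=\kappa_*$, $r_k=8^k$, and $M_k=r_k^{d/2}$. Then $\partial_\xi^2A$ is bounded, and $\bar u_k$ and $c_k$ do not depend on $k$. The claim holds for all large $k$.
\end{proof}

\subsection{The lower bound for smooth systems}

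\begin{proof}[Proof of Theorem~\ref{T3}]
\textbf{Step 1. Construction.}
We may assume $\beta<1$. Choose $N\ge2$ and then $p\in(1,2)$ such that
\begin{equation}\label{Np}
\tfrac N2\big(\beta(d+2)-d\big)\ge2d+1,\qquad d(p-1)+\tfrac{Nd}2(p^2-1)<\tfrac12.
\end{equation}
Fix disjoint balls $B_{3\ell_k}(x_k)\subset B_1$. Fix $\varphi_k\in C_c^\infty(B_{\ell_k/2}(x_k);[0,\zeta_0])$ with $\|\varphi_k\|_{C^k}\le2^{-k}$, equal to a positive constant on $B_{\ell_k/4}(x_k)$. The radii $R_k\ge2^k$ will be chosen large at the end. Set
\[
r_k:=R_k^N,\qquad\delta_k:=r_k^{-d/2},\qquad\e_k:=\delta_k/r_k.
\]

\emph{The field.} We use the points of Section~\ref{Sfields} and write $[\tau]_i:=\min\{(\tau-i)_+,1\}$. The components of $\omega$ are
\begin{gather*}
\mathsf c:=\sum_z[\tau_z]_0\,\chi(\cdot-z),\qquad\mathsf c':=\sum_z[\tau_z]_0\,\chi(2(\cdot-z)),\qquad\mathsf S:=\sum_zS^{[\tau_z]_1}(\cdot-z),\\
\mathsf D_k:=\sum_{z:\,k(z)=k}(-1)^{j(z)}[\tau_z]_2\,\Sigma(\cdot-z),\qquad\mathsf G_k:=\delta_kG_0^{(k)}(\cdot/r_k)\qquad(k\ge1).
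\end{gather*}
Here the $G_0^{(k)}$ are copies of $G_0$, independent of each other and of the points. If $d=2$, we replace $(\mathsf c,\mathsf S)$ by $\mathsf n(x):=\sum_z[\tau_z]_0\,1_{B_1(z)}(x)\frac{x-z}{|x-z|}$.

The field is bounded in $\ell^2$, so it lies in the unit ball after multiplying the norm by a constant. It is Lipschitz if $d\ge3$. It satisfies (P2) by Lemma~\ref{Lsg}, since Lipschitz curves in $H^s$ are differentiable almost everywhere.

\emph{The operator.} The unknown is $u=(w,u_0,v_0,v_1,v_2)$, with $w=(w_0,w_1,w_2)\in\R^3$, $u_0\in\R^{d^2}$, and $v_i\in\R^d$. If $d=2$, the component $u_0$ is omitted. We write $\nabla w,\nabla u_0,\dots$ for the blocks of $\xi$. For $j=1,2$ put
\[
\mathsf x:=\nabla w_0-3e_1,\qquad\mathsf b_j:=\partial_1w_j,\qquad\mathsf t_j:=(-1)^j\frac{\tr\nabla v_0}{d(1-\gamma)},\qquad\theta:=\frac{\mathsf n}{|\mathsf n|},
\]
where $\mathsf n:=n(\nabla u_0)$ if $d\ge3$. Given a sign $\varsigma=\pm1$, define the inputs
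\[
\zeta^1:=T\Big(\sum_k\varphi_k(\mathsf x)\mathsf G_k-\mathsf b_1\Big),\qquad\zeta^2:=T(\varsigma\,\partial_1v_1\cdot e_1-\mathsf b_2)
\]
and the fluxes
\begin{align*}
A^w&:=\nabla w,\\
A^{u_0}&:=\nabla u_0+\Theta(\mathsf c)\big(A_1(\nabla u_0)-\nabla u_0\big)-\mathsf S,\\
A^{v_0}&:=A_0\nabla v_0+\Theta(2|\mathsf n|-1)\,\mathcal Q^\circ\big(\Theta(\mathsf c'),\theta,\nabla v_0\big)+\textstyle\sum_k\varphi_k(\mathsf x)\mathsf D_k,\\
A^{v_j}&:=A_0\nabla v_j+\Theta(2|\mathsf n|-1)\,1_{\{\mathsf t_j>1\}}\,\mathcal P\big(\mathsf t_j^{-1/(\gamma d)}\theta,\zeta^j,\nabla v_j\big)\qquad(j=1,2).
\end{align*}
In these formulas, each component of $\omega$ is understood to be smoothly truncated outside its range and then multiplied by $\Theta(\partial_1w_0-1)$. Thus the fluxes vanish at $\xi=0$, and they do not depend on $\omega$ for $|\xi|\le1$.

The function $\mathcal P(y,\cdot,\cdot)$ vanishes for $|y|\ge\frac34$ and does not depend on $|y|$ for $|y|\le\frac14$. So the fluxes are smooth, with bounded derivatives of all positive orders. Each flux is strongly monotone in its own block, and otherwise depends only on earlier blocks. Let $A$ be the list of these fluxes, the $i$-th multiplied by $K^{-i}$. For large $K$, Young's inequality gives (A1). Thus $(A,\omega)$ is a medium. We divide the weights out again below. This only changes the zeroth-order terms by constant factors.

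\emph{The data.} Let $b_1,b_2:\R\to[0,1]$ be smooth and $20$-periodic, with
\[
b_1=0\text{ on }[-3,3],\quad b_1=1\text{ on }[4,16],\quad b_2=0\text{ on }[9,11],\quad b_2=1\text{ on }[-8,8].
\]
Note that $\max\{b_1,b_2\}=1$. Let $\uh:=(\bar w,0,0,0,0)$, where $\bar w_0\in C_c^\infty$ equals $\frac12|x|^2+3x\cdot e_1$ on $B_1$, and
\[
\bar w_j(x):=\sum_k\chi\Big(\frac{x-x_k}{4\ell_k}\Big)\,\delta_k\int_0^{(x-x_k)\cdot e_1}b_j(s/\delta_k)\,ds\qquad(j=1,2).
\]
If $\delta_k\le\ell_k$ for all $k$, then $\uh\in W^{2,\infty}$. The equation for $w$ is decoupled and deterministic, so the $w$-component of $u_\e$ is $\bar w$. On $B_1$ we therefore have $\mathsf x=x$ and $\Theta(\partial_1w_0-1)=1$.

\medskip\noindent\textbf{Step 2. Rescaling.}
Fix $k$ and drop it from the notation. From now on, constants may depend on $k$, but not on any of the radii. We assume that
\begin{equation}\label{contra}
\mathcal E_\e(B_1)\le\e^\beta\quad\text{for both signs }\varsigma,
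\end{equation}
and derive a contradiction when $R$ exceeds a threshold depending only on $k$. This proves the theorem: if each $R_k$ exceeds its threshold, then one of the two signs gives the lower bound for infinitely many $k$.

Replace $u$ by $\e^{-1}u(x_k+\e\,\cdot)$, and denote the components of the rescaled solution by $u_0^\e,v_i^\e$. By stationarity, we may take the coefficient field to be $\omega$. Put $L:=\ell_k/\e$ and $\varphi:=\varphi_k(x_k+\e\,\cdot)$. On $B_{2L}$ we have
\[
\mathsf b_j=\delta\,b_j(x\cdot e_1/r),\qquad\zeta^1=T(\varphi\,\mathsf G-\mathsf b_1),\qquad|\nabla\varphi|+|\nabla\mathsf G|+|\nabla\mathsf b_j|\lesssim\e.
\]
We use the normalized integral $\av f:=R^dL^{-d}\,\E\int_{\R^d}f$ and the norm $\|f\|:=\av{|f|^2}^{1/2}$. Set $\delta':=R^{-d}\delta$. By \eqref{Np} and \eqref{contra},
\begin{equation}\label{small}
R\e\le R^d\e^\beta\le R^{-1}\delta',\qquad L^{-1}\big\|1_{B_{2L}}(u^\e_0,v^\e_0,v^\e_1,v^\e_2)\big\|\lesssim R^{d/2}\e^\beta.
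\end{equation}

\medskip\noindent\textbf{Step 3. Reduction to two equations.}
Define
\[
\hat u_0:=\sum_zU^{[\tau_z]_1}(\cdot-z),\qquad\hat v_0:=\sum_{z:\,k(z)=k}V^\circ_{(-1)^{j(z)}[\tau_z]_2\varphi(z)}(\cdot-z).
\]
Observe that $[\tau]_{i+1}>0$ implies $[\tau]_i=1$. So $\hat u_0$ solves $\nabla\cdot A^{u_0}=0$ in $B_{2L}$, by Lemma~\ref{Lsing}. By Lemma~\ref{Lrect}b, $\hat v_0$ then solves $\nabla\cdot A^{v_0}=0$ there, up to a flux error $O(\e)$ caused by the variation of $\varphi$ on $B_1(z)$.

Let $\varrho_z:=(C_1[\tau_z]_2\varphi(z))^{1/(\gamma d)}$, and let $Z_j$ be the set of points with label $(k,j)$ and $\varrho_z>0$. The set $Z_1\cup Z_2\subset B_{L/2}$ is $2R$-separated. By Lemma~\ref{Lrect}b, inserting $(\hat u_0,\hat v_0)$ turns $A^{v_j}$ into $A_0\nabla v_j+P_j$, where
\[
P_j:=\sum_{z\in Z_j}\mathcal P\Big(\frac{\cdot-z}{\varrho_z},\zeta^j,\nabla v_j\Big).
\]

The corrector problem at the slope $\nabla\uh(x_0)$, $x_0\in B_{2L}$, is obtained by replacing $\varphi,\mathsf b_1,\mathsf b_2$ by their values at $x_0$. We call it the \emph{frozen problem}. In it, $\hat u_0$ and $\hat v_0$ are exact stationary solutions, so they are the corresponding components of the corrector. Their fluxes are sums of compactly supported divergence-free fields and thus have mean zero. Hence the $u_0$- and $v_0$-blocks of $\Ah(\nabla\uh)$ vanish in $B_{2L}$. The $v_j$-block at $x_0$ is
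\[
F_j(x_0):=\E P_j\quad\text{(computed in the frozen problem)}.
\]
It vanishes outside $B_{L/2}$, and we extend it by zero to $\R^d$. Since $\Ah$ is Lipschitz, $|\nabla F_j|\lesssim\e$.

From now on, $v_1$ and $v_2$ denote the solutions with square-integrable gradients of the triangular monotone system
\begin{equation}\label{reduced}
\nabla\cdot(A_0\nabla v_j+P_j-F_j)=0\quad\text{in }\R^d,\qquad j=1,2.
\end{equation}
We compare them with $v_j^\e$. Caccioppoli's inequality, applied first to $u_0^\e-\hat u_0$ and then to $v_0^\e-\hat v_0$, gives with \eqref{small}
\[
\big\|1_{B_{3L/2}}\nabla(u^\e_0-\hat u_0,\,v_0^\e-\hat v_0)\big\|\lesssim R^{d/2}\e^\beta.
\]
So $(v_1^\e,v_2^\e)$ solves \eqref{reduced} in $B_{3L/2}$, up to a flux error of this size and a zeroth-order term $O(\e^2|v_j^\e|)$.

Let $\eta:=\chi(\cdot/(2L))$ and insert $(\eta v_1^\e,\eta v_2^\e)$ into \eqref{reduced}. The residual is the divergence of a field supported in $B_{2L}$. It therefore suffices to test it with functions $\psi$ of mean zero on $B_{2L}$, for which $\|\psi\|_{L^2(B_{2L})}\lesssim L\|\nabla\psi\|_{L^2}$. The terms $P_j$ and $F_j$ are supported where $\eta=1$. After an integration by parts, the cutoff terms are bounded by $CL^{-1}\|v_j^\e\|_{L^2(B_{2L})}\|\nabla\psi\|_{L^2}$, and so is the zeroth-order term. Monotonicity, used for $j=1$ and then for $j=2$, gives
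\[
\|\nabla(\eta v_j^\e-v_j)\|\lesssim R^{d/2}\e^\beta.
\]
Now test \eqref{reduced} with $\Psi\in C_c^\infty(B_L;\R^d)$ such that $\Psi(x)=x$ on $B_{3L/4}$ and $|\nabla^2\Psi|\lesssim L^{-1}$. Replacing $v_2$ by $v_2^\e$, integrating by parts and using \eqref{small}, we find
\begin{equation}\label{test}
|\av{\tr(P_2-F_2)}|=|\av{A_0\nabla v_2\cdot\nabla\Psi}|\lesssim R^d\e^\beta\le R^{-1}\delta'.
\end{equation}

\medskip\noindent\textbf{Step 4. The inclusions respond almost independently.}
This step applies both to \eqref{reduced} and to the frozen problems. In a frozen problem we omit $F_j$ and set $\av f:=R^d\,\E f$ for stationary $f$. This equals $R^d\,\E\fint_Bf$ for every ball $B$, so local inequalities can be summed in the same way. Energy estimates hold because centered stationary gradients are orthogonal to stationary divergence-free fields.

For numbers $(a_z)_{z\in Z_j}$, let $\av{a_z}_{Z_j}$ and $\|a_z\|_{Z_j}$ refer to the function $\sum_{z\in Z_j}a_z1_{B_1(z)}$. By the separation of the points, $\av1_{Z_j}\lesssim1$. For $z\in Z_j$, let $o_z$ be the oscillation of $\zeta^j$ on $B_1(z)$.

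If $z\in Z_2$, then $P_1=0$ in $B_R(z)$. So $\nabla v_1$ is continuous there, and the interior $C^{1,1/2}$ estimate for $A_0$ gives
\begin{equation}\label{interior}
|\nabla v_1(z)|+R^{1/2}o_z\lesssim R^{-d/2}\|\nabla v_1\|_{L^2(B_R(z))}+R\e.
\end{equation}

For $z\in Z_j$, consider the isolated inclusion with constant input $\zeta^j(z)$:
\[
V_z:=\varrho_zV_{\zeta^j(z)}\Big(\frac{\cdot-z}{\varrho_z}\Big),\quad P_z:=\mathcal P\Big(\frac{\cdot-z}{\varrho_z},\zeta^j(z),\nabla V_z\Big),\quad h_z:=\varrho_z^d\,h(\zeta^j(z)).
\]
Put $\chi_z:=\chi((\cdot-z)/R)$, $\hat v_j:=\sum_{z\in Z_j}\chi_zV_z$, and $E_j:=P_j-\sum_{z\in Z_j}P_z$. Radial vector fields $V$ are gradients, so they satisfy $\nabla\cdot A_0\nabla V=\frac2d\nabla(\nabla\cdot V)$. With Lemma~\ref{Lrect}a, this gives
\[
\nabla\cdot\big(A_0\nabla(\chi_zV_z)+P_z\big)=\frac2d\,h_z\nabla\Big(\nabla\chi_z\cdot\frac{x-z}{|x-z|^d}\Big).
\]
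The function in the last bracket has $L^2$ norm $\lesssim R^{-d/2}$, and these functions have disjoint supports. Replacing $\zeta^j(z)$ by $\zeta^j$ changes $P_z$ by at most $Co_z1_{B_1(z)}$. The energy estimate for $v_j-\hat v_j$ and Lemma~\ref{Lrect}a therefore yield
\begin{gather}
\|\nabla(v_j-\hat v_j)\|+\|E_j\|\lesssim\|o_z\|_{Z_j}+R^{-d/2}\|h_z\|_{Z_j}+\|F_j\|,\label{dilute}\\
\av{P_j}=-2\av{h_z}_{Z_j}I+O(\|E_j\|).\label{polar}
\end{gather}
In \eqref{polar} we used that $E_j$ is supported in $\bigcup_{z\in Z_j}B_1(z)$.

\medskip\noindent\textbf{Step 5. Upper bound on the output.}
On $Z_1$ we have $o_z\lesssim\e$ and $h_z\lesssim\delta$. Applied to the frozen problems, \eqref{dilute} and \eqref{polar} give $|F_1|\lesssim\delta'$, and hence $\|F_1\|\lesssim R^{-d/2}\delta$. In both settings it follows that
\begin{equation}\label{first}
\|\nabla(v_1-\hat v_1)\|+\|E_1\|\lesssim R^{-d/2}\delta.
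\end{equation}
For $z\in Z_2$, the function $\hat v_1$ vanishes on $B_R(z)$, and $h_z\lesssim(|\nabla v_1(z)|-\mathsf b_2(z))_+$. Summing \eqref{interior}, we obtain in both settings
\begin{equation}\label{second}
\|h_z\|_{Z_2}\lesssim\|\nabla v_1(z)\|_{Z_2}\lesssim\delta',\qquad\|o_z\|_{Z_2}\lesssim R^{-1/2}\delta'.
\end{equation}

Consider a frozen problem. By \eqref{dilute} and \eqref{second}, $\|E_2\|\lesssim R^{-1/2}\delta'$. One of the constants $\mathsf b_1,\mathsf b_2$ equals $\delta$.
\begin{itemize}
\item If $\mathsf b_2=\delta$, then $h_z\lesssim|\nabla v_1(z)|^2/\delta$ on $Z_2$. Hence $\av{h_z}_{Z_2}\lesssim R^{-d}\delta'$.
\item If $\mathsf b_1=\delta$, then $\zeta^1\le0$, so $h_z=0$ on $Z_1$. Now \eqref{dilute} and \eqref{interior} give $\av{h_z}_{Z_2}\lesssim R\e\le R^{-1}\delta'$.
\end{itemize}
In either case, \eqref{polar} shows that $|F_2|\lesssim R^{-d-1/2}\delta'$.

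We return to \eqref{reduced}. We now know that $\|F_2\|+\av{|F_2|}\lesssim R^{-1/2}\delta'$, and so $\|E_2\|\lesssim R^{-1/2}\delta'$ by \eqref{dilute} and \eqref{second}. Combining \eqref{test} and \eqref{polar}, we conclude that
\begin{equation}\label{upper}
\av{h_z}_{Z_2}\lesssim R^{-1/2}\delta'\quad\text{for both signs }\varsigma.
\end{equation}

\medskip\noindent\textbf{Step 6. Lower bound on the output.}
The function $v_1$ does not depend on $\varsigma$. By linearity of $A_0$,
\[
\nabla v_1=\sum_{z'\in Z_1}\nabla V_{z'}+\nabla v^F+\nabla v^E,
\]
where $\nabla\cdot(A_0\nabla v^F-F_1)=0$ and $\nabla\cdot(A_0\nabla v^E+E_1)=0$. The field $\nabla v^F$ is deterministic and continuous. For $z\in Z_2$, the decay of the fundamental solution gives
\[
|\nabla v^E(z)|\lesssim\sum_{z'\in Z_1}|z-z'|^{-d}\|E_1\|_{L^2(B_1(z'))}.
\]
The row and column sums of this kernel are $\lesssim R^{-d}\log L$, and $\log L\lesssim\log R$. Schur's test and \eqref{first} yield
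\begin{equation}\label{vE}
\|\nabla v^E(z)\|_{Z_2}\lesssim R^{-d/2}(\log R)\,\delta'\lesssim R^{-1/2}\delta'.
\end{equation}
The remaining part of $\partial_1v_1(z)\cdot e_1$ is
\[
M(z):=\sum_{z'\in Z_1}\mathcal K(z-z')h_{z'}+\partial_1v^F(z)\cdot e_1,\qquad\mathcal K(y):=\frac{|y|^2-d\,y_1^2}{|y|^{d+2}}.
\]

Let $\mathcal L:=\{x\in B_{L/8}:x\cdot e_1/r\in[9,11]+20\Z\}$ and $Z_*:=\{z\in Z_2\cap\mathcal L:\tau_z\ge3\}$. Since $r/L=\delta/\ell_k$ is small, $|\mathcal L|\gtrsim L^d$. For $z'\in Z_1$ we have
\[
h_{z'}=[\tau_{z'}]_2^{1/\gamma}\,\mathsf h(z'),\qquad\mathsf h:=(C_1\varphi)^{1/\gamma}h(\zeta^1).
\]
The function $\mathsf h$ depends only on $\mathsf G$, and it vanishes within distance $5r>4R$ of $\mathcal L$. For $x\in\mathcal L$ set $Y(x):=\int\mathcal K(x-y)\mathsf h(y)\,dy$.

Let $\pi_1$ be the intensity of the points of label $(k,1)$, weighted by $[\tau_z]_2^{1/\gamma}$. Let $\pi_2$ be the intensity of the points of label $(k,2)$ with $\tau_z\ge3$. The number of competitors of a point is Poisson distributed with bounded mean, so $\pi_1,\pi_2\gtrsim R^{-d}$. The value $\tau_z$ depends only on the points in $\overline B_{2R}(z)$, so pair intensities factorize at distances larger than $4R$. Multiply $M(z)$ by the sign of $\pi_1Y(z)+\partial_1v^F(z)\cdot e_1$, and average over the points with $\mathsf G$ fixed. This gives
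\begin{equation}\label{factor}
\E\sum_{z\in Z_*}|M(z)|\ge\pi_2\int_{\mathcal L}\E\big|\pi_1Y(x)+\partial_1v^F(x)\cdot e_1\big|\,dx.
\end{equation}

We claim that $\inf_{c\in\R}\E|Y(x)-c|\gtrsim\delta^p$ for $x\in\mathcal L$. Let $y_0:=x/r-10e_1$, and condition on the Poisson process defining $G_0^{(k)}$ outside $B_3(y_0)$. Two events have probability $\gtrsim1$:
\begin{itemize}
\item $B_3(y_0)$ contains no point;
\item $B_3(y_0)$ contains exactly one point $y$, which lies in $B_1(y_0)$ and has mark at least $1$.
\end{itemize}
Passing from the first event to the second changes $\mathsf G$ only on $B_r(ry)$, from $0$ to $\delta\chi(\cdot/r-y)$. On this ball $\mathsf b_1=0$, the function $\varphi$ is a positive constant, and $\mathcal K(x-\cdot)\le-cr^{-d}$. So $Y(x)$ decreases by at least $c\delta^p$, which proves the claim.

By \eqref{factor}, $\av{1_{Z_*}|M|}_{Z_2}\gtrsim R^{-d}\delta^p$. By \eqref{Np}, both $R^{-1/2}\delta'$ and $\delta'^2$ are $o(R^{-d}\delta^p)$ as $R\to\infty$. From \eqref{vE}, \eqref{second} and $|T(s)|\ge|s|-2s^2$, we infer
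\[
\av{1_{Z_*}|T(\partial_1v_1(z)\cdot e_1)|}_{Z_2}\gtrsim R^{-d}\delta^p.
\]
On $Z_*$ we have $\mathsf b_2=0$ and $\varrho_z\gtrsim1$. Thus $\av{1_{Z_*}\zeta^2(z)_+}_{Z_2}\gtrsim R^{-d}\delta^p$ for one of the two signs. For this sign, H\"older's inequality gives
\[
\av{h_z}_{Z_2}\gtrsim(R^{-d}\delta^p)^p=R^{-d(p-1)-\frac{Nd}2(p^2-1)}\,\delta'.
\]
By \eqref{Np}, this contradicts \eqref{upper} for large $R$.
\end{proof}

\section{Estimates on differences of correctors}

\begin{proof}[Proof of Lemma~\ref{Ldiff}]
By stationarity, take $x_0=0$. Let $\psi:=\phi_\xi-\phi_{\xi'}$ and $K\ge1$. Test the difference of the two corrector equations with $\eta^2(\psi-\Gamma_{\ell/K}*\psi)$, where $\eta$ is a cutoff between $B_\ell$ and $B_{2\ell}$. By (A1), (A2) and Young's inequality,
\[
\fint_{B_\ell}|\nabla\psi|^2\lesssim|\xi-\xi'|^2+\fint_{B_{2\ell}}|\Gamma_{\ell/K}*\nabla\psi|^2+\ell^{-2}\fint_{B_{2\ell}}|\psi-\Gamma_{\ell/K}*\psi|^2.
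\]
The last term is $\lesssim K^{-2}\fint_{B_{3\ell}}|\nabla\psi|^2$. For $q\ge2$, let $N_q$ be the $L^q$ norm in probability of $(\fint_{B_\ell}|\nabla\psi|^2)^{1/2}$. It is finite by \eqref{CLT}. Cover $B_{3\ell}$ by boundedly many translates of $B_\ell$, and apply \eqref{CLT} to the kernel $\Gamma_{\ell/K}$, which is bounded by $CK^d\ell^{-d}$. We get
\[
N_q\le C|\xi-\xi'|+CK^dq^C(|\xi|+|\xi'|)(\e/\ell)^{d/2}+CK^{-1}N_q.
\]
Choosing $K=2C$ absorbs the last term.
\end{proof}

\section{The flux defect for scalar equations}

\begin{proof}[Proof of Proposition~\ref{Pscalar}]
\textbf{Step 1. Modulated cell problems.}
In this proof, $\av\cdot:=\E\fint_{[0,2\pi]^d}$. Let $\mathcal H$ be the Hilbert space of $2\pi\Z^d$-stationary random vector fields, with norm $\|P\|:=\av{|P|^2}^{1/2}$. Let $\Pi$ be the orthogonal projection onto the gradient fields with $\av P=0$. It commutes with $\E$, it preserves $\R^d$-stationarity, and its kernel consists of divergence-free fields.

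We take $\mathcal V(z):=v(z_2)\cos z_1$, where $v$ is smooth and $2\pi$-periodic, vanishes on one interval, and equals $1$ on another. Put $f:=\nabla\mathcal V$ and $g:=-\Pi(Ge_1)$. For small $\kappa$, the contraction principle gives a unique stationary solution of
\[
P_{0,z}=g-\kappa\,\Pi f(z+P_{0,z}).
\]
Set $\bar f(z):=\E f(z+P_{0,z})$.

Let $Q_-:=e_1\otimes e_1$ and $Q_+:=e_1\otimes e_1+e_2\otimes e_2$. For $Q\in\{0,Q_-,Q_+\}$ and $\zeta(y):=z+Qy$, define $P=P_{Q,z}$ and $J=J_{Q,z}$ by
\[
P=g-\kappa\,\Pi\big(f(\zeta+P)-\bar f(\zeta)\big),\qquad J:=P+Ge_1+\kappa\big(f(\zeta+P)-\bar f(\zeta)\big).
\]
For $Q=0$ this agrees with the previous definition. Since $\Pi J=0$, the field $J$ is divergence-free. The map $z\mapsto P_{Q,z}$ is continuous and periodic, so its range is compact in $\mathcal H$.

Write $\tilde f(z):=f(z+g)-\E f(z+g)$ and $N_Q(z):=\|\Pi\tilde f(\zeta)\|^2$. Iterating the equation gives $P=g-\kappa\Pi\tilde f(\zeta)+O(\kappa^2)$ in $\mathcal H$, uniformly in $z$. We have $\nabla f_2=\partial_2f$ and $\E\,\Pi\tilde f(\zeta)=0$. So Taylor's formula yields
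\[
\av{f_2(\zeta+P)}=\av{f_2(\zeta+g)}-\tfrac\kappa2\,\partial_2N_Q(z)+O(\kappa^2).
\]
The case $Q=0$ is an expansion of $\bar f_2$. Subtracting it, we obtain
\begin{equation}\label{defect}
\av{J_{Q,z}}\cdot e_2=-\tfrac{\kappa^2}2\,\partial_2\Delta_Q(z)+O(\kappa^3),\qquad\Delta_Q(z):=N_Q(z)-\av{N_0(\zeta)}.
\end{equation}

\medskip\noindent\textbf{Step 2. The defect does not vanish.}
Since $g$ is stationary, $\Delta_Q(z+Qy)=\Delta_Q(z)$ for all $y$. Hence $\partial_2\Delta_{Q_+}=0$, and $\Delta_{Q_-}$ depends only on $z_2$.

Write $g=tg^\circ$. As $t\to0$, we have $t^{-1}\tilde f(z)\to D^2\mathcal V(z)g^\circ$ in mean square, uniformly in $z$. Thus $t^{-2}\Delta_{Q_-}(z)\to0$ if $v=0$ near $z_2$. If $v=1$ near $z_2$, the limit is
\begin{multline*}
\|\Pi(\cos(y_1)\,g_1^\circ e_1)\|^2-\tfrac12\|\Pi(g_1^\circ e_1)\|^2\\
=\int\Big(\frac14\sum_\pm\frac{(q_1/s\pm1)^2}{|q/s\pm e_1|^2}-\frac{q_1^2}{2|q|^2}\Big)\frac{q_1^4}{|q|^4}\,d\mathsf m(q),
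\end{multline*}
where $\mathsf m$ is the spectral measure of $G_0-\E G_0$. This measure is nonzero, and it is absolutely continuous because $G_0$ has finite range of dependence. As $s\to\infty$, the bracket tends to $\frac12(1-q_1^2/|q|^2)$, which is positive almost everywhere since $d\ge2$.

Fix $s$ large and then $t$ small, so that $\Delta_{Q_-}$ is not constant. After translating $v$, we may assume that $\partial_2\Delta_{Q_-}\ne0$ at $z_2=0$. By \eqref{defect}, there are $c_0,\kappa_0>0$ such that
\begin{equation}\label{jump}
\big|\big(\av{J_{Q_-,z}}-\av{J_{Q_+,z'}}\big)\cdot e_2\big|\ge c_0\kappa^2\qquad\text{if }\kappa\le\kappa_0,\ z_2=0,\ z'\in\R^d.
\end{equation}

\medskip\noindent\textbf{Step 3. Conservation of flux.}
Let $a>0$ be small. Let $b$ be smooth, with $b=0$ on $(-\infty,0]$, $0\le b''\le1$, and $b''=1$ on $[a,\infty)$. Choose $\bar u\in C_c^\infty(B_2)$ with
\[
\bar u(x)=4x_1+\tfrac12x_1^2+b(x_2)\quad\text{on }B_1.
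\]
Then $\nabla\bar u\in\overline B_1(4e_1)$ on $B_1$. On $B^-:=B_1\cap\{x_2<0\}$ and $B^+:=B_1\cap\{x_2>a\}$ we have $\nabla\bar u(x)/\delta=z^\pm+Q_\pm x/\delta$, with $z_2^-=0$.

If the proposition fails for this $\bar u$, there is a sequence of admissible problems with $\delta\to0$ and $\mathcal E_\e(B_1)=o(\delta)$. Error terms below are measured in mean square over space and probability. For $\xi\in\overline B_1(4e_1)$, the two sides of \eqref{model}, evaluated at $\xi+\delta P$, differ by at most $C\delta|P|1_{\{|P|\ge1/\delta\}}$. For $P=P_{Q,z}(\cdot/\delta)$ this is $o(\delta)$, uniformly in $z$ by compactness. Taking $Q=0$ and using the energy estimate for the corrector equation, we obtain
\[
\Ah(\xi)=\xi+\kappa\delta\bar f(\xi/\delta)+o(\delta)\quad\text{uniformly on }\overline B_1(4e_1).
\]
In particular, $A(\omega_\e,\nabla\bar u)-\Ah(\nabla\bar u)=O(\delta)$ on $B_1$. By Caccioppoli's inequality, the fields
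\[
j_\delta:=\delta^{-1}\,\E\big[A(\omega_\e,\nabla u_\e)-\Ah(\nabla\bar u)\big]
\]
are bounded in $L^2(B_{1/2})$ by a constant independent of $a$. A subsequence converges weakly to some $j$, and $\nabla\cdot j=0$ by \eqref{PDE}.

On $B^\pm$, let $\psi^\pm$ be the function of mean zero with gradient $\delta P_{Q_\pm,z^\pm}(\cdot/\delta)$. By the mean ergodic theorem $\psi^\pm=o(\delta)$, again uniformly in $z^\pm$. Moreover,
\[
A(\omega_\e,\nabla\bar u+\nabla\psi^\pm)-\Ah(\nabla\bar u)=\delta J_{Q_\pm,z^\pm}(\cdot/\delta)+o(\delta).
\]
Since $J$ is divergence-free, Caccioppoli's inequality gives $\nabla(u_\e-\bar u-\psi^\pm)=o(\delta)$ locally in $B^\pm$. Pass to a subsequence along which $z^\pm$ converge modulo $2\pi\Z^d$. The functions $\E J$ are periodic, so $j$ equals a constant $j_\pm$ on $B^\pm\cap B_{1/2}$. By \eqref{jump}, $|(j_--j_+)\cdot e_2|\ge c_0\kappa^2$.

Finally, test $\nabla\cdot j=0$ with a fixed function in $C_c^\infty(B_{1/2})$ whose integral over $\{x_2=0\}$ is $1$. This gives $|(j_--j_+)\cdot e_2|\le Ca^{1/2}$, a contradiction if $a$ is a small multiple of $\kappa^4$.
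\end{proof}

\section{Construction of the inclusions}

\begin{proof}[Proof of Lemma~\ref{Lsing}]
We use Ne\v cas's map $U(y):=y\otimes y/|y|$ and the null Lagrangian method of \v Sver\'ak and Yan \cite{SY}. With $\theta=y/|y|$,
\[
\xi_{ijk}(\theta):=\partial_kU_{ij}=\delta_{ik}\theta_j+\delta_{jk}\theta_i-\theta_i\theta_j\theta_k.
\]
We sum over repeated indices. The linear map $n(\xi)_i:=\xi_{ijj}/d$ satisfies $n(\xi(\theta))=\theta$. So $\theta\mapsto\xi(\theta)$ embeds the sphere as a compact manifold $\mathcal M$.

The quadratic form $\mathcal N(\xi):=\xi_{ijj}\xi_{ikk}-\xi_{ijk}\xi_{ikj}$ satisfies $\nabla\cdot D\mathcal N(\nabla u)=0$ for every $u\in H^1_{\rm loc}$. With $s=\theta\cdot\theta'$, one computes $\xi_{ijk}(\theta)\xi_{ikj}(\theta')=(d-1)s+s^3$. Therefore
\[
\mathcal N\big(\xi(\theta)-\xi(\theta')\big)=2(1-s)(d^2-d-s-s^2)\ge(d^2-d-2)|\theta-\theta'|^2.
\]
For $d\ge3$, it follows that $\mathcal N(\xi')-\mathcal N(\xi)-D\mathcal N(\xi)\cdot(\xi'-\xi)\ge c|\xi'-\xi|^2$ for $\xi,\xi'\in\mathcal M$. By the extension lemma of Mooney and Savin \cite[Lemma 2.1]{MS}, this inequality on a smooth compact embedded manifold implies that there is a smooth uniformly convex $W_1$ on the whole space with $DW_1=D\mathcal N$ on $\mathcal M$.

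Gluing $W_1$ to a steep paraboloid by a regularized maximum, we may assume that $W_1(\xi)=K|\xi|^2+\text{const}$ outside a large ball. Then $A_1:=(DW_1-DW_1(0))/(2K)$ has the stated properties, and $\nabla\cdot A_1(\nabla U)=0$.

Let $b(y,\xi):=\xi+\Theta(\chi(y))(A_1(\xi)-\xi)$. The function $f:=\nabla\cdot b(y,\nabla(\chi U))$ vanishes in $B_{1/2}$, so it belongs to $C_c^\infty(B_{3/4})$. Let $\tilde U^t\in H_0^1(B_1)$ solve $\nabla\cdot b(y,\nabla\tilde U^t)=tf$. Then $\tilde U^0=0$, $\tilde U^1=\chi U$, the map $t\mapsto\tilde U^t$ is Lipschitz into $H^1$, and $\tilde U^t$ is harmonic in $B_1\setminus\overline B_{3/4}$.

Set $U^t:=\eta\tilde U^t$, where $\eta\in C_c^\infty(B_{9/10})$ equals $1$ on $B_{4/5}$. The function
\[
\nabla\cdot b(y,\nabla U^t)=tf+2\nabla\tilde U^t\,\nabla\eta+\tilde U^t\Delta\eta
\]
is smooth, compactly supported and of mean zero. By interior estimates for harmonic functions, it is Lipschitz in $t$ with values in every $H^s$. Let $S^t$ be its image under Bogovski\u\i's right inverse of the divergence on $B_1$, which is linear, preserves $C_c^\infty(B_1)$, and is bounded in every $H^s_0$.
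\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lrect}]
\textbf{Step 1. Radial solutions.}
Let $\theta=y/|y|$ and $\mathsf N:=I-d\,\theta\otimes\theta$. Then $I\cdot\mathsf N=0$, $|\mathsf N|^2=d(d-1)$, $A_0I=I$, and $A_0=\frac1{d-1}$ on trace-free matrices. A prime on a radial function denotes the derivative in $\sigma:=-d\log|y|$. For a radial function $\alpha$, direct computation gives
\[
\nabla(\alpha y)=(\alpha-\alpha')I+\alpha'\mathsf N,\qquad\nabla\cdot A_0\big((\alpha-\alpha')I-\alpha'\mathsf N\big)=0\qquad(y\ne0).
\]
Suppose that $X'=f$ and $Y'=Y-g$, and set $V:=(X+Y)y$. Taking $\alpha=X+Y$ in the first identity and $\alpha=X-Y$ in the second, we obtain
\begin{equation}\label{radial}
\begin{gathered}
\nabla V=aI+b\mathsf N,\qquad a:=X-f+g,\quad b:=Y+f-g,\\
\nabla\cdot A_0(\nabla V-2gI-2f\mathsf N)=0.
\end{gathered}
\end{equation}
If $X,Y,f,g$ are bounded, the equation holds weakly across the origin.

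\medskip\noindent\textbf{Step 2. The operator.}
Let $M:=2^d$. Take an odd $f_0\in C_c^\infty(\R)$ with $|f_0'|\le\gamma$, $f_0\ge0$ on $[0,\infty)$, and $f_0(X)=\gamma X$ for $|X|\le2M$. Take a nonzero $g_0\in C_c^\infty((M,2M))$ with $g_0\ge0$ and $\gamma+\sup|g_0'|<\frac12$. For $s\in[0,1]$ let
\[
f:=sf_0(X),\qquad g:=s(\gamma Y+g_0(X)).
\]
The map $(X,Y)\mapsto(f,g)$ has Lipschitz constant less than $\frac12$. So $(X,Y)\mapsto(a,b)$ differs from the identity by a contraction, and is a bi-Lipschitz diffeomorphism. Given $\xi=aI+b\mathsf N+\xi^\perp$ with $\xi^\perp$ orthogonal to $I$ and $\mathsf N$, invert this map and define
\[
\tilde{\mathcal Q}(s,\theta,\xi):=-2A_0(gI+f\mathsf N).
\]
If $[\cdot]$ denotes the difference between the values at two matrices, then
\begin{align*}
[A_0\xi+\tilde{\mathcal Q}]\cdot[\xi]&=d\big([a][a-2g]+[b][b-2f]\big)+\tfrac1{d-1}|[\xi^\perp]|^2\\
&=d\big([X]^2+[Y]^2-2[X][f]-2[Y][g]\big)+\tfrac1{d-1}|[\xi^\perp]|^2\ge c|[\xi]|^2.
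\end{align*}

The solutions constructed below have gradients in a fixed ball. Set $\mathcal Q:=\eta(\xi)\tilde{\mathcal Q}$, where the cutoff $\eta$ equals $1$ on that ball, takes values in $[0,1]$, and has $\sup|\xi||\nabla\eta|$ small. The derivative of $A_0+\mathcal Q$ is a convex combination of two positive definite maps, plus a term of size $O(|\xi||\nabla\eta|)$. So strong monotonicity is preserved. Define $\mathcal Q^\circ$ in the same way with $g_0=0$, and let $\Sigma:=-2\chi'A_0\mathsf N$.

\medskip\noindent\textbf{Step 3. The solutions.}
Let $s=\Theta(\chi(2y))$. Its support is disjoint from that of $\chi'$. Solve
\[
X'=sf_0(X)+\zeta\chi',\qquad X=0\ \text{ for }|y|\ge\tfrac34,
\]
and set
\[
Y(\sigma):=\int_\sigma^\infty\exp\Big(-\int_\sigma^\tau(1-\gamma s)\Big)\,s(\tau)\,g_0(X(\tau))\,d\tau.
\]
Then $Y'=Y-g$, and $X,Y$ are bounded uniformly in $|\zeta|\le1$. By \eqref{radial}, with $f=\zeta\chi'$ on the support of $\chi'$, the function $V_\zeta:=(X+Y)y$ solves the system in (a).

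For $|y|\ge\frac34$ we have $X=0$ and $Y=he^\sigma=h|y|^{-d}$, with a number $h=h(\zeta)$. The matrix $\mathsf N$ has mean zero on spheres, and $(Ye^{-\sigma})'=-ge^{-\sigma}$. Hence
\[
\int\mathcal P\,dy=-2|B_1|\int ge^{-\sigma}d\sigma\;I=-2|B_1|hI.
\]

For $|y|\ge\frac14$ we have $|X|\le2^d|\zeta|\le M$. For $|y|\le\frac14$ we have $s=1$, and $X=C_1\zeta e^{\gamma\sigma}$ until $|X|$ reaches $2M$. After that, $X$ keeps its sign and $|X|\ge2M$. So $h=0$ for $\zeta\le0$. For $\zeta>0$, a translation in $\sigma$ gives
\[
h(\zeta)=C\int_\R e^{-(1-\gamma)\sigma}g_0(C_1\zeta e^{\gamma\sigma})\,d\sigma=h_1\zeta^{(1-\gamma)/\gamma}=h_1\zeta^p.
\]
This proves (a).

For (b), $g_0=0$ gives $Y=0$, so $V^\circ_\zeta=Xy$ is supported in $B_1$. By \eqref{radial}, $\mathsf t=(X-X')/(1-\gamma)$. For $|y|\ge\frac14$ this is $O(|\zeta|)$. For $|y|\le\frac14$ it equals $(X-f_0(X))/(1-\gamma)$, an odd increasing function of $X$ which coincides with $X$ when $|X|\le2M$. Since $C_1|\zeta|e^{\gamma\sigma}=(\varrho/|y|)^{\gamma d}$ and $4^{\gamma d}\le M$, the claim follows for small $\zeta_0$.
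\end{proof}

\appendix

\section{The spectral gap inequality for the examples}

\begin{proof}[Proof of Lemma~\ref{Lsg}]
Write $D(x):=\int_{B_1(x)}|\partial F/\partial\omega|$.

(a) The marked points form a Poisson process with intensity $R_k^{-d}\,dz\,e^{-t}dt$ for each label. Let $\Delta(t)$ be the change of $F$ when a point with given position and label and with mark $t$ is added. The Poincar\'e inequality for Poisson processes \cite{LP} bounds $\Var F$ by the integral of $\E\Delta^2$ against the intensity. The function $\Delta$ is Lipschitz and $\Delta(0+)=0$. Integration by parts therefore gives
\[
\int_0^\infty\Delta^2e^{-t}\,dt\le4\int_0^\infty(\Delta')^2e^{-t}\,dt.
\]
By Mecke's formula \cite{LP}, it follows that $\Var F\le4\,\E\sum_z|\partial F/\partial t_z|^2$.

Almost surely, a small change of $t_z$ affects $\tau_{z'}$ only if $z'$ is active and $z$ is either $z'$ or its competitor with the largest mark. Let $N(z)$ be the set of these $z'$. Active points do not compete, so a packing argument gives $\#N(z)\le C(d)$. Each active point belongs to at most two of the sets $N(z)$. The marks have densities, so the chain rule applies almost surely and gives $|\partial F/\partial t_z|\lesssim\sum_{z'\in N(z)}D(z')$. Since $D(z')\lesssim\int_{B_2(z')}D$ and the active points are $2$-separated,
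\[
\Var F\lesssim\E\sum_{z'\text{ active}}D(z')^2\lesssim\E\int D^2.
\]

(b) For $\omega=r^{-d/2}G(\cdot/r)$ we have
\[
\int_{B_1(y)}\Big|\frac{\partial F}{\partial G}\Big|=r^{-d/2}\int_{B_r(ry)}\Big|\frac{\partial F}{\partial\omega}\Big|\lesssim\Big(\int_{B_{2r}(ry)}D^2\Big)^{1/2}.
\]
It remains to square and integrate in $y$.

(c) Use the subadditivity of the variance under independence, together with Minkowski's inequality in the form $\sum_k(\int_{B_1(x)}|\partial F/\partial\omega_k|)^2\le D(x)^2$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AFK} S.~Armstrong, S.~J.~Ferguson, and T.~Kuusi. Higher-order linearization and regularity in nonlinear homogenization. \emph{Arch. Ration. Mech. Anal.} 237, 2020.
\bibitem{AKM} S.~Armstrong, T.~Kuusi, and J.-C.~Mourrat. \emph{Quantitative stochastic homogenization and large-scale regularity}. Springer, 2019.
\bibitem{AM} S.~Armstrong and J.-C.~Mourrat. Lipschitz regularity for elliptic equations with random coefficients. \emph{Arch. Ration. Mech. Anal.} 219, 2016.
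\bibitem{AS} S.~Armstrong and C.~Smart. Quantitative stochastic homogenization of convex integral functionals. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 49, 2016.
\bibitem{CG} N.~Clozeau and A.~Gloria. Quantitative nonlinear homogenization: control of oscillations. arXiv:2104.04263.
\bibitem{DD} G.~Dal Maso and A.~Defranceschi. Correctors for the homogenization of monotone operators. \emph{Differential Integral Equations} 3, 1990.
\bibitem{DM} G.~Dal Maso and L.~Modica. Nonlinear stochastic homogenization and ergodic theory. \emph{J. Reine Angew. Math.} 368, 1986.
\bibitem{DG} E.~De Giorgi. Un esempio di estremali discontinue per un problema variazionale di tipo ellittico. \emph{Boll. Un. Mat. Ital.} (4) 1, 1968.
\bibitem{FN} J.~Fischer and S.~Neukamm. Optimal homogenization rates in stochastic homogenization of nonlinear uniformly elliptic equations and systems. \emph{Arch. Ration. Mech. Anal.} 242:343--452, 2021. arXiv:1908.02273.
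\bibitem{GM} E.~Giusti and M.~Miranda. Un esempio di soluzioni discontinue per un problema di minimo relativo ad un integrale regolare del calcolo delle variazioni. \emph{Boll. Un. Mat. Ital.} (4) 1, 1968.
\bibitem{H} S.~Hensel. Corrector estimates for higher-order linearizations in stochastic homogenization of nonlinear uniformly elliptic equations. arXiv:2012.04972.
\bibitem{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson process}. Cambridge University Press, 2017.
\bibitem{MS} C.~Mooney and O.~Savin. Some singular minimizers in low dimensions in the calculus of variations. \emph{Arch. Ration. Mech. Anal.} 221, 2016. arXiv:1503.00671.
\bibitem{SY} V.~\v Sver\'ak and X.~Yan. A singular minimizer of a smooth strongly convex functional in three dimensions. \emph{Calc. Var. Partial Differential Equations} 10:213--221, 2000.
\end{thebibliography}

\end{document}
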